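\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ii}{\mathbf{i}}

\title{A short proof of the free approximation for polynomials\\ in deterministic matrices and iid Haar unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

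\begin{document}
\maketitle

\begin{abstract}
Consider a self-adjoint polynomial in independent Haar unitary matrices $U_i^N\otimes I_M$ and in deterministic elements of $\M_N(\C)\otimes\M_M(\C)$. Using free stochastic calculus, Parraud proved that the expected normalized trace of a smooth function $f$ of this matrix differs from its free counterpart by $O(M^2\ln^2(N)N^{-2}\norm{f}_{\mathcal C^6})$. We give a short proof of the better bound $O(M^2N^{-2}\norm{f}_{\mathcal C^5})$. We multiply each Haar matrix by the Cayley transforms of two GUE matrices, which leaves its law unchanged. We then double the size of the GUE matrices repeatedly. In the limit the product is a free Haar unitary, whatever the first factor was. The proof uses Gaussian integration by parts, the Gaussian Poincar\'e inequality and Voiculescu's qualitative asymptotic freeness theorem.
\end{abstract}

\section{Introduction}

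Free probability provides deterministic models for large random matrices. Voiculescu showed in \cite{Vo91,Vo98} that independent matrices from the Gaussian Unitary Ensemble (GUE) behave asymptotically like free semicircular variables, and that independent Haar unitary matrices $U^N=(U_1^N,\dots,U_p^N)$ behave like free Haar unitaries $u=(u_1,\dots,u_p)$. Thus, for every non-commutative polynomial $P$,
$$\lim_{N\to\infty}\E\left[\frac1N\Tr P(U^N)\right]=\tau(P(u)).$$

Such a limit cannot detect a single eigenvalue far from the others. To rule out these outliers one needs an error $o(1/N)$ for smooth test functions. Haagerup and Thorbj\o rnsen \cite{HT} obtained such an estimate for GUE matrices and deduced the convergence of operator norms. Collins and Male \cite{CM} transferred the convergence of norms to Haar unitary matrices through a coupling with the GUE, which gives no rate. Quantitative estimates allowing deterministic matrices in a tensor product were then proved by Collins, Guionnet and Parraud \cite{CGP} for the GUE, and by Parraud \cite{Par22} for Haar unitary matrices.

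The purpose of this paper is to give a short proof of the main theorem of \cite{Par22}, in the following stronger form. Here $\tr$ is the normalized trace. The remaining notation is fixed in Section \ref{sec:frame}.

\begin{theorem}\label{thm:main}
Consider
\begin{itemize}
\item $U^N=(U_1^N,\dots,U_p^N)$, independent Haar unitary matrices of size $N$,
\item $u=(u_1,\dots,u_p)$, free Haar unitaries which are free from $\M_N(\C)$,
\item $Z=(Z_1,\dots,Z_q)$, deterministic elements of $\M_N(\C)\otimes\M_M(\C)$,
\item $P$, a self-adjoint polynomial in $p+q$ variables and their adjoints,
\item $f:\R\to\R$ of class $\mathcal C^5$, with $\norm{f}_{\mathcal C^5}=\sum_{k=1}^5\sup_\R|f^{(k)}|$.
\end{itemize}
There is a polynomial $L_P$ with non-negative coefficients, depending only on $P$, such that for all $N,M\geq1$,
$$\Big|\E\big[\tr f\big(P(U^N\otimes I_M,Z)\big)\big]-(\tau_N\otimes\tr)\big(f\big(P(u\otimes I_M,Z)\big)\big)\Big|\leq\frac{M^2}{N^2}\,L_P(\norm{Z})\,\norm{f}_{\mathcal C^5},$$
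where $\norm{Z}=\max_j\norm{Z_j}$. If $Z_j=I_N\otimes Y_j$ for all $j$, and the matrices $Y_1,\dots,Y_q,Y_1^*,\dots,Y_q^*$ commute, then the factor $M^2$ can be omitted.
\end{theorem}

We deduce this from Theorem \ref{thm:fourier}, where the regularity of $f$ is measured through its Fourier transform. Let us compare these statements with earlier ones.

\begin{itemize}
\item Theorems 1.1 and 4.1 of \cite{Par22} are our Theorems \ref{thm:main} and \ref{thm:fourier} with an additional factor $\ln^2(N)$ (so they are to be read for $N\geq2$), and with $\mathcal C^6$ in place of $\mathcal C^5$. In the former, the adjoints are listed as part of the family $Z$, so the commutation hypothesis is the same as ours.
\item For $M=1$ and $f$ of class $\mathcal C^7$, the bound without the logarithm is the first case of the asymptotic expansion in \cite{Par23}, which builds on the method of \cite{Par22}.
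\item When $Z_j=I_N\otimes Y_j$, the polynomial method \cite{MdlS,CGvH} allows much larger $M$. It starts from the fact that expected traces of words are rational functions of $N$, which is not available for arbitrary deterministic matrices acting on $\C^N$. For such matrices the exponent of $M$ cannot be lowered, see Remark \ref{rem:sharp}.
\end{itemize}

The proof in \cite{Par22} connects $U^N$ to $u$ by a free unitary Brownian motion. It requires a free It\^o formula, a rate of convergence of this process to equilibrium, a covariance formula for the matrix Brownian motion, a Gronwall argument for off-diagonal blocks, and a norm inequality for tensor products. None of these is needed here, and we use no result of \cite{Par22,Par23,CGP}. Our proof rests on two observations.

The first is that a Haar matrix can absorb a rational function of GUE matrices whose limit is \emph{exactly} a free Haar unitary. This makes the problem Gaussian. The second is that the Gaussian problem becomes easy when one compares size $n$ with size $2n$. The error is then governed by the difference between the traces of two diagonal blocks, which is centered by symmetry and small by the Poincar\'e inequality.

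Several ingredients have precedents. Passing from Haar matrices to the GUE is the idea of \cite{CM}, with a different coupling. Cayley transforms of GUE matrices are used in \cite{BC}. It is classical that a product of two free unitaries of trace zero is a Haar unitary. Comparing sizes $n$ and $2n$ and summing the errors is the strategy of Collins, Dahlqvist and Kemp \cite{CDK} for the moments of the unitary Brownian motion. The interpolation between a Gaussian system and two independent halves is in the manner of Guerra and Toninelli \cite{GT}. Gaussian interpolation towards a free model appears in \cite{CGP,BBvH}, and the Poincar\'e inequality has been used for this problem since \cite{HT}. Together, Lemmas \ref{lem:limit} and \ref{lem:double} reprove a version of the main estimate of \cite{CGP}. To our knowledge, the reduction we use and the resulting proof are new.

As in \cite{Par22}, the Fourier form of the theorem gives a bound on Stieltjes transforms, now without the logarithm.

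\begin{cor}\label{cor:stieltjes}
In the setting of Theorem \ref{thm:main}, there is a polynomial $L_P$ such that for every $z\in\C\setminus\R$,
$$\Big|\E\big[\tr\big(z-P(U^N\otimes I_M,Z)\big)^{-1}\big]-(\tau_N\otimes\tr)\big(z-P(u\otimes I_M,Z)\big)^{-1}\Big|\leq\frac{M^2}{N^2}L_P(\norm{Z})\left(\frac1{|\Im z|^2}+\frac{24}{|\Im z|^5}\right).$$
\end{cor}

Section \ref{sec:frame} fixes the notation and states the classical results that we use. Section \ref{sec:prelim} contains three short lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and the corollary in Section \ref{sec:cor}.

\section{Framework and standard properties}\label{sec:frame}

\subsection{Notations}

We write $\M_n=\M_n(\C)$, and $\HH_n$ for the real subspace of Hermitian matrices. On any matrix algebra, $\Tr$ is the trace, $\tr$ the normalized trace, $\norm{\cdot}$ the operator norm, and $\norm{A}_2=\Tr(A^*A)^{1/2}$. The matrix units are $E_{r,s}$, and we identify $\M_{kn}$ with $\M_k\otimes\M_n$. Operations on tuples are performed componentwise.

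Let $\PP_d$ be the $*$-algebra of non-commutative polynomials in $d$ variables and their adjoints. For $P\in\PP_d$, we write $P(a)$ for its value at a tuple $a$ and the adjoint tuple. We call $P$ self-adjoint if $P^*=P$.

\subsection{Usual definitions in free probability}

Let $\tau$ be a faithful tracial state on a unital $\mathcal C^*$-algebra. An element is \emph{centered} if its trace is zero. Unital $*$-subalgebras are \emph{free} if $\tau(b_1\cdots b_m)=0$ whenever the $b_l$ are centered elements of these subalgebras and consecutive ones come from different subalgebras. Elements are free if the unital $*$-algebras they generate are free. A \emph{Haar unitary} is a unitary all of whose non-zero powers are centered. A \emph{semicircular variable} is a self-adjoint element with law $d\sigma(t)=\frac1{2\pi}\sqrt{4-t^2}\,dt$ on $[-2,2]$.

We denote by $(\A_N,\tau_N)$ a free product of $(\M_N,\tr)$ with as many free Haar unitaries and free semicircular variables as needed \cite[Lecture 7]{NS}. Mixed moments of free subalgebras are determined by the restrictions of the trace to each of them \cite[Lecture 5]{NS}. Consequently, the number
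\begin{equation}\label{eq:free}
(\tau_N\otimes\tr)\big(e^{\ii yP(u\otimes I_M,Z)}\big)
\end{equation}
is the same for all families $u$ of free Haar unitaries which are free from $\M_N$. To see this, expand the exponential and write each $Z_j$ as a sum of simple tensors.

\subsection{Random matrix models}

A Haar unitary matrix has the Haar measure of the unitary group as its law. To define the GUE, let $(e_\alpha)$ be the orthonormal basis of $(\HH_n,\norm{\cdot}_2)$ formed by the matrices $E_{r,r}$, $(E_{r,s}+E_{s,r})/\sqrt2$ and $\ii(E_{r,s}-E_{s,r})/\sqrt2$ for $r<s$. A GUE matrix of size $n$ is $n^{-1/2}\sum_\alpha g_\alpha e_\alpha$, where the $g_\alpha$ are independent standard real Gaussian variables. Since $\sum_\alpha e_\alpha\otimes e_\alpha=\sum_{r,s}E_{r,s}\otimes E_{s,r}$, we have
\begin{equation}\label{eq:basis}
\sum_\alpha e_\alpha\,a\,e_\alpha=\Tr(a)I_n\qquad(a\in\M_n).
\end{equation}

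We use the following two classical results. The first consists of Gaussian integration by parts and the Gaussian Poincar\'e inequality.

\begin{prop}\label{prop:gauss}
Let $g$ be a standard Gaussian vector in $\R^m$, and let $\phi:\R^m\to\C$ be of class $\mathcal C^1$ with bounded gradient. Then
$$\E[g_k\phi(g)]=\E[\partial_k\phi(g)],\qquad\E\big|\phi(g)-\E\phi(g)\big|^2\leq\E\sum_k|\partial_k\phi(g)|^2.$$
\end{prop}

The second is a special case of the asymptotic freeness of GUE and deterministic matrices \cite{Vo91,Vo98}, see \cite[Lecture 22]{NS}. It contains no rate of convergence, and $N$ is fixed in it.

\begin{theorem}[Voiculescu]\label{thm:voic}
Let $X_1^{kN},\dots,X_d^{kN}$ be independent GUE matrices of size $kN$, and let $x_1,\dots,x_d$ be free semicircular variables, free from $\M_N$. For all $a_0,\dots,a_m\in\M_N$, all indices $j_1,\dots,j_m$ and all polynomials $h_1,\dots,h_m$ in one variable,
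\begin{equation}\label{eq:voic}
\lim_{k\to\infty}\E\tr\Big[(I_k\otimes a_0)\prod_{l=1}^mh_l(X^{kN}_{j_l})(I_k\otimes a_l)\Big]=\tau_N\Big[a_0\prod_{l=1}^mh_l(x_{j_l})a_l\Big].
\end{equation}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{A centered Cayley transform}

For $t\in\R$, set
$$c(t)=\frac{\sqrt2\,t-\ii}{\sqrt2\,t+\ii}.$$
This function has modulus one, so it sends self-adjoint elements to unitaries.

\begin{lemma}\label{lem:cayley}
We have $\int c\,d\sigma=0$. Moreover, for Hermitian matrices $X$ and $H$,
\begin{equation}\label{eq:dc}
\frac{d}{ds}\Big|_{s=0}c(X+sH)=-\frac{\ii}{\sqrt2}\,\big(1-c(X)\big)H\big(1-c(X)\big).
\end{equation}
\end{lemma}

\begin{proof}
With $b=1/\sqrt2$ we have $1-c(t)=\ii\sqrt2\,(t+\ii b)^{-1}$. The Stieltjes transform of the semicircle law gives
$$\int\frac{d\sigma(t)}{t+\ii b}=-\ii\,\frac{\sqrt{b^2+4}-b}{2}=-\frac{\ii}{\sqrt2},$$
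so $\int(1-c)\,d\sigma=1$. Formula \eqref{eq:dc} holds because the derivative of $R=(X+\ii b)^{-1}$ in the direction $H$ is $-RHR$.
\end{proof}

\subsection{Products of two centered free unitaries}

\begin{lemma}\label{lem:haar}
Let $v_1,\dots,v_{2p}\in\A_N$ be centered unitaries which are free from each other and from $\M_N$. Let $U_1,\dots,U_p\in\M_N$ be arbitrary unitary matrices. Then the elements $w_i=U_iv_iv_{p+i}$, $1\leq i\leq p$, are free Haar unitaries, free from $\M_N$.
\end{lemma}

\begin{proof}
Consider a word
$$a_0w_{i_1}^{\eta_1}a_1\cdots w_{i_m}^{\eta_m}a_m,\qquad m\geq1,\quad\eta_l=\pm1,\quad a_l\in\M_N,$$
in which $a_l$ is centered whenever it stands between $w_i$ and $w_i^*$, in either order, for some $i$. It suffices to show that every such word is centered. Indeed, these words include the non-zero powers of each $w_i$. They also include all alternating products of such powers and centered matrices, apart from a single centered matrix.

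Substitute the definition of the $w_i$, and merge each $U_i^{\pm1}$ with the adjacent $a_l$. We obtain a word in the letters $v_j^{\pm1}$, separated by matrices. Two successive letters have the same index only in the patterns
$$v_{p+i}\,a_l\,v_{p+i}^*\qquad\text{and}\qquad v_i^*\,(U_i^*a_lU_i)\,v_i,$$
and in both the middle matrix is centered. Write every other matrix as a scalar plus a centered matrix, and expand. Each resulting term is a multiple of a non-empty product of centered elements in which neighbors come from different free subalgebras. Its trace is therefore zero.
\end{proof}

\subsection{Convergence of Cayley transforms of GUE matrices}

Fix $y\in\R$, an integer $M$ and a self-adjoint $Q\in\PP_{d+r}$. For $D\in(\M_n\otimes\M_M)^r$, we set
\begin{equation}\label{eq:Phi}
\Phi_n(D)=\E\Big[\tr e^{\ii yQ(c(X^n)\otimes I_M,\,D)}\Big],
\end{equation}
where $X^n$ is a $d$-tuple of independent GUE matrices of size $n$.

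\begin{lemma}\label{lem:limit}
For $D\in(\M_N\otimes\M_M)^r$, and $x$ as in Theorem \ref{thm:voic},
$$\lim_{k\to\infty}\Phi_{kN}(I_k\otimes D)=(\tau_N\otimes\tr)\big(e^{\ii yQ(c(x)\otimes I_M,\,D)}\big).$$
\end{lemma}

\begin{proof}
The matrices $c(X_j^{kN})$ are unitary, so the exponential series converges uniformly in $k$ and in $X^{kN}$. Expanding it and writing the components of $D$ as sums of simple tensors, we are reduced to proving \eqref{eq:voic} when each $h_l$ is $c$ or $\bar c$.

By H\"older's inequality, the expectation in \eqref{eq:voic} is bounded in modulus by
$$\prod_{l=0}^m\norm{a_l}\ \prod_{l=1}^m\big(\E\tr|h_l(X_1^{kN})|^m\big)^{1/m}.$$
The moments of the mean spectral measure of $X_1^{kN}$ converge to those of $\sigma$. Hence $\E\tr|h(X_1^{kN})|^m\to\int|h|^md\sigma$ for every continuous $h$ of polynomial growth. Now replace the $h_l$, one at a time, by polynomials that are $\varepsilon$-close to them on $[-2,2]$. As $k\to\infty$, this changes both sides of \eqref{eq:voic} by $O(\varepsilon)$. Theorem \ref{thm:voic} concludes the proof.
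\end{proof}

\section{Proof of Theorem \ref{thm:main}, the main result}\label{sec:main}

\subsection{Overview of the proof}

Let $X_1^N,\dots,X_{2p}^N$ be independent GUE matrices, independent of $U^N$. The proof follows the chain
$$U_i^N\quad\longrightarrow\quad U_i^Nc(X_i^N)c(X_{p+i}^N)\quad\longrightarrow\quad U_i^Nc(x_i)c(x_{p+i})\quad\longrightarrow\quad u_i.$$
The first step is exact by the invariance of the Haar measure, and the last is exact by Lemma \ref{lem:haar}. In the middle step $U^N$ is frozen and treated as a family of deterministic matrices. We carry out this step by passing through the sizes $N,2N,4N,\dots$ Lemma \ref{lem:double}, the only quantitative estimate on random matrices in this paper, shows that passing from $n$ to $2n$ costs $O(M^2/n^2)$.

\subsection{Proof of Theorem \ref{thm:fourier}}

\begin{theorem}\label{thm:fourier}
Let $U^N,u,Z,P$ be as in Theorem \ref{thm:main}, and let $f(t)=\int e^{\ii ty}d\mu(y)$ for a finite complex measure $\mu$ on $\R$. There is a polynomial $L_P$ with non-negative coefficients, depending only on $P$, such that for all $N,M\geq1$,
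$$\Big|\E\big[\tr f\big(P(U^N\otimes I_M,Z)\big)\big]-(\tau_N\otimes\tr)\big(f\big(P(u\otimes I_M,Z)\big)\big)\Big|\leq\frac{M^2}{N^2}L_P(\norm{Z})\int(|y|+y^4)\,d|\mu|(y).$$
Under the commutation hypothesis of Theorem \ref{thm:main}, the factor $M^2$ can be omitted.
\end{theorem}

We begin with the comparison of sizes $n$ and $2n$. Recall the definition \eqref{eq:Phi} of $\Phi_n$.

\begin{lemma}\label{lem:double}
There is an integer $C$, depending only on $Q$, such that for all $n,M,y$ and all $D\in(\M_n\otimes\M_M)^r$,
$$\big|\Phi_{2n}(I_2\otimes D)-\Phi_n(D)\big|\leq C(1+\norm{D})^C\,\frac{M^2}{n^2}\,(|y|+y^4).$$
\end{lemma}

\begin{proof}
We write $\lesssim$ for an inequality up to a factor $C(1+\norm{D})^C$, with $C$ depending only on $Q$. For $H\in\M_{2n}$, let $\widetilde H=H\otimes I_M$. We regard a polynomial $S\in\PP_{d+r}$ as the function
$$X\in\HH_{2n}^d\ \longmapsto\ S\big(c(X)\otimes I_M,\,I_2\otimes D\big),$$
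and we set $F=\tr e^{\ii yQ}$. The derivative with respect to $X_j$ in the direction $H\in\HH_{2n}$ is denoted by $\partial_{j,H}$.

\medskip\noindent\emph{Step 1: the form of the derivatives.}
By \eqref{eq:dc}, its adjoint and the Leibniz rule, the derivative of a polynomial $S$ is a finite sum
\begin{equation}\label{eq:leibniz}
\partial_{j,H}S=\sum_lS_l'\,\widetilde H\,S_l'',
\end{equation}
where the polynomials $S_l',S_l''$ depend only on $S$ and $j$.

Call a function \emph{basic} if it has the form $A=Se^{\ii sQ}T$, with $S,T$ polynomials and $s\in[-|y|,|y|]$. We shall differentiate $F$ at most three times, so the polynomials $S,T$ that occur belong to a finite set determined by $Q$. We only consider these. Since $c(X_j)$ and $e^{\ii sQ}$ are unitary, basic functions satisfy $\norm{A}\lesssim1$ uniformly in $X$. By Duhamel's formula,
\begin{equation}\label{eq:duhamel}
\partial_{j,H}A=(\partial_{j,H}S)e^{\ii sQ}T+Se^{\ii sQ}(\partial_{j,H}T)+\ii s\int_0^1Se^{\ii\theta sQ}(\partial_{j,H}Q)e^{\ii(1-\theta)sQ}T\,d\theta.
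\end{equation}
In view of \eqref{eq:leibniz}, this is a combination of terms $A'\widetilde HA''$, with $A',A''$ basic, of total weight $\lesssim1+|y|$. In particular,
\begin{equation}\label{eq:lip}
\norm{\partial_{j,H}A}_2\lesssim(1+|y|)\,\Vert\widetilde H\Vert_2=(1+|y|)\sqrt M\,\norm{H}_2.
\end{equation}

Next, by cyclicity of the trace,
$$\partial_{j,H}F=\ii y\tr\big(e^{\ii yQ}\partial_{j,H}Q\big)=\ii y\sum_l\tr\big(\widetilde H\,Q_l''e^{\ii yQ}Q_l'\big).$$
Applying \eqref{eq:duhamel} to the basic functions $Q_l''e^{\ii yQ}Q_l'$ gives
\begin{equation}\label{eq:second}
\partial_{j,H}^2F=\int\tr\big(\widetilde HA\widetilde HB\big)\,d\nu_j(A,B).
\end{equation}
Here $\int d\nu_j$ abbreviates a finite sum over pairs of basic functions, in which some terms carry an integral over $\theta$. It does not depend on $X$ or $H$, and its total weight is $\lesssim|y|(1+|y|)$. These formulas also show that the first and second derivatives of $F$ are bounded, which justifies the next step.

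\medskip\noindent\emph{Step 2: interpolation.}
Let
$$J=\begin{pmatrix}I_n&0\\0&-I_n\end{pmatrix},\qquad\Sigma=\begin{pmatrix}0&I_n\\I_n&0\end{pmatrix}.$$
The basis $(e_\alpha)$ of $\HH_{2n}$ satisfies $Je_\alpha J=\epsilon_\alpha e_\alpha$, where $\epsilon_\alpha=1$ if $e_\alpha$ is block diagonal and $\epsilon_\alpha=-1$ otherwise. For $t\in[0,1]$ and independent standard Gaussian variables $g_{j,\alpha}$, set
$$X_j(t)=\sum_\alpha\sqrt{\frac{1+\epsilon_\alpha t}{2n}}\ g_{j,\alpha}\,e_\alpha,\qquad1\leq j\leq d.$$
Then $X(0)$ is a GUE tuple of size $2n$, while $X(1)$ is the direct sum of two independent GUE tuples of size $n$. Since $I_2\otimes D=D\oplus D$, we get
$$\E F(X(0))=\Phi_{2n}(I_2\otimes D),\qquad\E F(X(1))=\Phi_n(D).$$
The function $t\mapsto\E F(X(t))$ is continuous on $[0,1]$. For $0<t<1$, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\frac d{dt}\E F(X(t))=\frac1{4n}\sum_{j,\alpha}\epsilon_\alpha\,\E\big[\partial^2_{j,e_\alpha}F(X(t))\big].
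\end{equation}

For $A\in\M_{2n}\otimes\M_M$, define $\Delta(A)=(\tr\otimes\id)(\widetilde JA)\in\M_M$. This is half the difference between the normalized partial traces of the two diagonal blocks of $A$. From $\epsilon_\alpha e_\alpha=Je_\alpha J$ and \eqref{eq:basis}, we obtain
$$\sum_\alpha\epsilon_\alpha\,\widetilde e_\alpha A\,\widetilde e_\alpha=\widetilde J\sum_\alpha\widetilde e_\alpha(\widetilde JA)\widetilde e_\alpha=2n\,J\otimes\Delta(A).$$
Moreover $\tr\big((J\otimes\Delta(A))B\big)=\tr\big(\Delta(A)\Delta(B)\big)$. Inserting \eqref{eq:second} into \eqref{eq:ibp} therefore yields
\begin{equation}\label{eq:key}
\frac d{dt}\E F(X(t))=\frac12\sum_j\int\E\Big[\tr\big(\Delta(A)\Delta(B)\big)\Big]\,d\nu_j(A,B),
\end{equation}
where $A$ and $B$ are evaluated at $X(t)$.

\medskip\noindent\emph{Step 3: symmetry and the Poincar\'e inequality.}
Let $A$ be basic. Conjugation by $\Sigma$ is an isometry of $\HH_{2n}$ which preserves the block diagonal subspace and its orthogonal complement. Hence it preserves the law of $X(t)$. Since $\widetilde\Sigma$ commutes with $I_2\otimes D$, we have $A(\Sigma X\Sigma)=\widetilde\Sigma A(X)\widetilde\Sigma$. Since $\Sigma J\Sigma=-J$, this conjugation changes the sign of $\Delta(A)$. Thus
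$$\E\big[\Delta(A)\big]=0.$$

The entries of $\Delta(A)$ are $\Delta(A)_{a,b}=\frac1{2n}\Tr\big((J\otimes E_{b,a})A\big)$, and $\norm{J\otimes E_{b,a}}_2=\sqrt{2n}$. By the Cauchy--Schwarz inequality and \eqref{eq:lip},
$$\big|\partial_{j,H}\Delta(A)_{a,b}\big|\lesssim(1+|y|)\sqrt{M/n}\ \norm{H}_2\qquad\text{for all }H\in\HH_{2n}.$$
This bounds the Euclidean norms of the gradients of the real and imaginary parts, so
$$\sum_{j,\alpha}\big|\partial_{j,e_\alpha}\Delta(A)_{a,b}\big|^2\lesssim(1+|y|)^2\,\frac Mn.$$
The coordinates of $X(t)$ are independent Gaussian variables of variance at most $1/n$. The Poincar\'e inequality thus gives $\E|\Delta(A)_{a,b}|^2\lesssim(1+|y|)^2M/n^2$, whence
$$\E\Big[\tr\big(\Delta(A)^*\Delta(A)\big)\Big]=\frac1M\sum_{a,b=1}^M\E\big|\Delta(A)_{a,b}\big|^2\lesssim(1+|y|)^2\,\frac{M^2}{n^2}.$$
The same holds for $B$. By the Cauchy--Schwarz inequality, the modulus of \eqref{eq:key} is $\lesssim|y|(1+|y|)^3M^2/n^2$. We conclude by integrating over $t$ and using $|y|(1+|y|)^3\leq4(|y|+y^4)$.
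\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Take $d=2p$ and $r=p+q$, and define the self-adjoint polynomial
$$Q(V_1,\dots,V_{2p},U_1,\dots,U_p,Z)=P(U_1V_1V_{p+1},\dots,U_pV_pV_{2p},Z).$$
Fix unitary matrices $U=(U_1,\dots,U_p)$ of size $N$, and put $D=(U\otimes I_M,Z)$. Then $\norm{D}\leq1+\norm{Z}$.

Apply Lemma \ref{lem:double} with $n=2^kN$ and the tuple $I_{2^k}\otimes D$, and sum over $k\geq0$. By Lemma \ref{lem:limit} and $\sum_k4^{-k}=4/3$,
\begin{equation}\label{eq:frozen}
\Big|\E\big[\tr e^{\ii yP(W\otimes I_M,Z)}\big]-(\tau_N\otimes\tr)\big(e^{\ii yP(w\otimes I_M,Z)}\big)\Big|\leq\frac{M^2}{N^2}L_P(\norm{Z})\,(|y|+y^4),
\end{equation}
where $L_P(t)=\frac43C(2+t)^C$ and
$$W_i=U_i\,c(X_i^N)c(X_{p+i}^N),\qquad w_i=U_i\,c(x_i)c(x_{p+i}).$$
By Lemmas \ref{lem:cayley} and \ref{lem:haar}, the $w_i$ are free Haar unitaries, free from $\M_N$. So the second term in \eqref{eq:frozen} equals \eqref{eq:free}, for every choice of $U$.

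Now average \eqref{eq:frozen} over $U=U^N$, taken independent of $X^N$. Conditionally on $X^N$, the $W_i$ are independent Haar unitary matrices, by right invariance of the Haar measure. Hence $W$ has the law of $U^N$. This proves the theorem for $f(t)=e^{\ii yt}$, and the general case follows by integrating against $\mu$.

Finally, suppose that $Z_j=I_N\otimes Y_j$ and that all the $Y_j$ and $Y_j^*$ commute. A unitary change of basis of $\C^M$ diagonalizes the $Y_j$ simultaneously, and it leaves $U^N\otimes I_M$ and $u\otimes I_M$ unchanged. The difference to be estimated is then an average of $M$ differences of the same kind. In each of them $M=1$, and $Z_j$ is a scalar of modulus at most $\norm{Y_j}$. Since $L_P$ is non-decreasing on $\R^+$, the bound holds without $M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is a number $R$, given by a polynomial in $\norm{Z}$ with non-negative coefficients depending only on $P$, which bounds the norms of $P(U^N\otimes I_M,Z)$ and $P(u\otimes I_M,Z)$. Let $\chi$ be a smooth function equal to $1$ on $[-R,R]$ and to $0$ outside $[-R-1,R+1]$, such that $\chi$ and its first five derivatives are bounded by a universal constant.

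Replacing $f$ by $h=\chi\cdot(f-f(0))$ does not change the difference to be estimated. Let $\widehat h(y)=\frac1{2\pi}\int h(t)e^{-\ii ty}dt$. By the Cauchy--Schwarz inequality and Plancherel's theorem, there are universal constants $C_1,C_2,C_3$ such that
\begin{align*}
\int(1+|y|+y^4)\,|\widehat h(y)|\,dy&\leq C_1\Big(\int(1+y^{10})\,|\widehat h(y)|^2dy\Big)^{1/2}\\
&\leq C_2\big(\norm{h}_{L^2}+\Vert h^{(5)}\Vert_{L^2}\big)\leq C_3(R+1)^2\norm{f}_{\mathcal C^5}.
\end{align*}
The last step uses $|f-f(0)|\leq(R+1)\sup|f'|$ on the support of $\chi$. By Fourier inversion, Theorem \ref{thm:fourier} applies to $h$ with $d\mu(y)=\widehat h(y)\,dy$. This gives both assertions.
\end{proof}

\section{Proof of Corollary \ref{cor:stieltjes}}\label{sec:cor}

By complex conjugation we may assume that $\Im z<0$. Then, for real $t$,
$$\frac1{z-t}=\int_0^\infty e^{\ii ty}\,\ii e^{-\ii yz}\,dy,\qquad\int_0^\infty(y+y^4)\,e^{-y|\Im z|}\,dy=\frac1{|\Im z|^2}+\frac{24}{|\Im z|^5},$$
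and Theorem \ref{thm:fourier} gives the result.\qed

\begin{rem}\label{rem:sharp}
For general $Z$, the factor $M^2$ in Theorem \ref{thm:main} cannot be replaced by a smaller power of $M$. Take $M=N$, and let $Z=\sum_{r,s}E_{r,s}\otimes E_{s,r}$ be the flip. (Permutation tensors are used in a similar way in \cite{CY}.) Let $P$ be the real part of the word $UZUZU^*ZU^*Z$, and let $f(t)=t$. Since $Z(U^N\otimes I_N)Z=I_N\otimes U^N$, this word equals the identity in the matrix model.

In the free model, centering $a_2$ and $a_4$ shows that
$$\tau_N(ua_1ua_2u^*a_3u^*a_4)=\tr(a_1a_3)\tr(a_2)\tr(a_4)\qquad(a_l\in\M_N).$$
Since $(\tr\otimes\id)(Z)=I_N/N$ and $Z^2=1$, the word has trace $N^{-2}$ in the free model. The difference is $1-N^{-2}$, which does not tend to zero.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023), 419--487.

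\bibitem{BC} S.~Belinschi and M.~Capitaine. Strong convergence of tensor products of independent G.U.E. matrices. arXiv:2205.07695.

\bibitem{CGvH} C.-F. Chen, J.~Garza-Vargas and R.~van Handel. A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593.

\bibitem{CDK} B.~Collins, A.~Dahlqvist and T.~Kemp. The spectral edge of unitary Brownian motion. \emph{Probab. Theory Related Fields} 170 (2018), 49--93.

\bibitem{CGP} B.~Collins, A.~Guionnet and F.~Parraud. On the operator norm of non-commutative polynomials in deterministic matrices and iid GUE matrices. \emph{Camb. J. Math.} 10 (2022), 195--260.

\bibitem{CM} B.~Collins and C.~Male. The strong asymptotic freeness of Haar and deterministic matrices. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014), 147--163.

\bibitem{CY} B.~Collins and W.~Yuan. Operator norm bounds for multi-leg matrix tensors and applications to random matrix theory. arXiv:2603.27659.

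\bibitem{GT} F.~Guerra and F.~L. Toninelli. The thermodynamic limit in mean field spin glass models. \emph{Comm. Math. Phys.} 230 (2002), 71--79.

\bibitem{HT} U.~Haagerup and S.~Thorbj\o rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. \emph{Ann. of Math.} 162 (2005), 711--775.

\bibitem{MdlS} M.~Magee and M.~de la Salle. Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations. arXiv:2409.03626.

\bibitem{NS} A.~Nica and R.~Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.

\bibitem{Par22} F.~Parraud. On the operator norm of non-commutative polynomials in deterministic matrices and iid Haar unitary matrices. \emph{Probab. Theory Related Fields} 182 (2022), 751--806.

\bibitem{Par23} F.~Parraud. Asymptotic expansion of smooth functions in deterministic and iid Haar unitary matrices, and application to tensor products of matrices. arXiv:2302.02943.

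\bibitem{Vo91} D.~Voiculescu. Limit laws for random matrices and free products. \emph{Invent. Math.} 104 (1991), 201--220.

\bibitem{Vo98} D.~Voiculescu. A strengthened asymptotic freeness result for random matrices with applications to free entropy. \emph{Int. Math. Res. Not.} (1998), no.~1, 41--63.

\end{thebibliography}

\end{document}
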